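\documentclass[]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\2}{\vspace{2mm}}
\newcommand{\qed}{\hfill$\diamond$}
\newcommand{\pf}{{\bf Proof: }}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title{Connectivity-constrained $2$-partitions with an additive loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(s,t)$ be the least $k$ such that the vertex set of every
$k$-connected graph can be split into two parts inducing an
$s$-connected and a $t$-connected graph. Thomassen proved in 1983 that
$f$ exists and conjectured that $f(s,t)=s+t+1$. The best earlier upper
bound is about $3s+3t$. We prove that $f(s,t)\le s+O(t\log t)$. Thus a
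$t$-connected subgraph can be deleted from a highly connected graph at
a cost in connectivity that depends on $t$ only. We also prove that
$f(s,t)\le s+O(t+\log s)$, and that $f(s,t)=s+\Theta(t)$ when $s$ is
large in terms of $t$. In our partitions every vertex of the
$t$-connected part has $s$ neighbours in the other part. It follows
that for every graph $H$ there is a constant $c_H$ such that every
$(s+c_H)$-connected graph contains a subdivision of $H$ whose deletion
leaves an $s$-connected graph. This extends Thomassen's theorem on
non-separating cycles to subdivisions of arbitrary graphs.\\

\noindent{\bf Keywords:} 2-partition, connectivity, non-separating
subgraph, subdivision.
\end{abstract}

\section{Introduction}

A {\bf $2$-partition} $(V_1,V_2)$ of a graph $G$ divides $V(G)$ into
two non-empty sets. We call it a {\bf $(\delta\ge s,\delta\ge
t)$-partition} if $G[V_1]$ and $G[V_2]$ have minimum degree at least
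$s$ and $t$, respectively, and a {\bf $(\kappa\ge s,\kappa\ge
t)$-partition} if $G[V_1]$ is $s$-connected and $G[V_2]$ is
$t$-connected.

Bang-Jensen and Bessy \cite{BB} classified the complexity of finding
partitions of the first kind. They also showed that the $(\kappa\ge
2,\kappa\ge 2)$-partition problem is ${\cal NP}$-complete, and they
suggested the study of higher connectivities. One of their themes is
the point at which a partition problem becomes trivial. For degrees
this point is known exactly.

\begin{theorem}\cite{Stiebitz}\label{stiebitz}
For all integers $s,t\ge 1$, every graph of minimum degree at least
$s+t+1$ has a $(\delta\ge s,\delta\ge t)$-partition.
\end{theorem}

We study the corresponding point for connectivity, that is, the least
integer $f(s,t)$ such that every $f(s,t)$-connected graph has a
$(\kappa\ge s,\kappa\ge t)$-partition. Thomassen \cite{Thomassen83}
proved that $f(s,t)$ exists. The graph $K_{s+t+1}$ shows that
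$f(s,t)\ge s+t+1$, and he conjectured that equality holds. Hajnal
\cite{Hajnal} proved that $f(s,t)\le 4s+4t-13$ for $s,t\ge 3$. The
coefficient $4$ was lowered to $19/6$ by Liu and Xu \cite{LiuXu} and
to $3$ by Krone \cite{Krone}. All these bounds give up a constant
proportion of the connectivity of $G$, however small $t$ is. For $t=2$
no such loss is needed.

\begin{theorem}\cite{Thomassen81}\label{cycle}
Every $(s+3)$-connected graph $G$ has an induced cycle $C$ such that
$G-V(C)$ is $s$-connected.
\end{theorem}

As far as we are aware, it was not known whether $f(s,3)-s$ is
bounded, or even whether $f(s,3)=(1+o(1))s$.

K\"uhn and Osthus \cite{KO} considered a stronger kind of partition.
Call a $(\kappa\ge s,\kappa\ge t)$-partition $(V_1,V_2)$ {\bf
attached} if every vertex of $V_2$ has at least $s$ neighbours in
$V_1$. In that case $G-A$ is $s$-connected for every $A\subseteq V_2$.
They proved that connectivity $2^{16}\max\{s,t\}^2$ forces an attached
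partition. Zhou, Yan and Gao recently obtained a linear bound.

\begin{theorem}\cite{ZYG}\label{zyg}
Every $641\ell$-connected graph has an attached
$(\kappa\ge\ell,\kappa\ge\ell)$-partition.
\end{theorem}

Our main result is that, even for attached partitions, the loss of
connectivity is bounded in terms of $t$ alone. Logarithms written
$\log$ are to base 2.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let
$s\ge 1$, $t\ge 2$ and $k$ be integers satisfying one of
\begin{itemize}
\item[(i)] $k\ge s+ct\log t$;
\item[(ii)] $k\ge s+c(t+\log s)$;
\item[(iii)] $k\ge s+ct$ and $s\ge t^{ct}$.
\end{itemize}
Then every $k$-connected graph has an attached $(\kappa\ge s,\kappa\ge
t)$-partition.
\end{theorem}

By (i), $f(s,t)-s$ lies between $t+1$ and $O(t\log t)$ for all $s$. By
(ii) and (iii) it is $\Theta(t)$ whenever $s\le 2^t$ or $s\ge t^{ct}$.
Part (ii) also gives $f(s,t)=(1+o(1))(s+t)$ whenever $t=o(s)$, so
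Thomassen's formula is asymptotically correct in that range. The case
$s=t$ of (ii) is Theorem~\ref{zyg} with a larger constant.

Theorem \ref{main} also yields a version of Theorem \ref{cycle} for
subdivisions of any graph.

\begin{corollary}\label{subdiv}
For every graph $H$ on $r\ge 2$ vertices there is an integer
$c_H=O(r^2\log r)$ such that, for all $s\ge 1$, every
$(s+c_H)$-connected graph $G$ contains a subdivision $H'$ of $H$ for
which $G-V(H')$ is $s$-connected.
\end{corollary}

For fixed $H$ and large $s$, the connectivity previously required for
this conclusion was $2^{16}s^2$ in \cite{KO} and $641s$ in \cite{ZYG}.

\2

The proof has two parts. After the preparations of Section 2, we show
in Section 3 how to find a dense subgraph whose deletion lowers the
minimum degree only slightly. In Section 4 we show that one such
subgraph also lowers the connectivity only slightly, which proves
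Theorem \ref{main}. Section 5 treats non-separating subdivisions.

\2

We make no attempt to optimise $c$, and our results do not give the
exact value of $f(s,t)$. In the range $2^t<s<t^{ct}$ they also leave
the following question.

\begin{problem}
Can the factor $\log t$ be removed from Theorem \ref{main}(i)?
\end{problem}

\section{Notation, definitions and preliminary results}

Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. For a vertex
set $U$ we write $\|U\|$ for the number of edges of $G[U]$, $N(U)$ for
the set of vertices outside $U$ with a neighbour in $U$, and
$\deg_U(v)$ for the number of neighbours of $v$ in $U$.

A {\bf separation} of a graph is a partition $(P,S,P')$ of its vertex
set into three possibly empty sets with no edge between $P$ and $P'$.
Its {\bf sides} are $P$ and $P'$ and its {\bf order} is $|S|$. A
separation restricts to a separation of any induced subgraph.

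\subsection{Tools}

Besides Theorem \ref{stiebitz} and the matching theorems of Hall and
K\H{o}nig, we use two theorems of Mader. A graph is {\bf minimally
$k$-connected} if it is $k$-connected and the deletion of any edge
destroys this property.

\begin{theorem}\cite{MaderDense}\label{maderdense}
Every graph of average degree at least $4t$ has a $t$-connected
subgraph.
\end{theorem}

\begin{theorem}\cite{MaderMin}\label{maderforest}
In a minimally $k$-connected graph the vertices of degree greater than
$k$ induce a forest.
\end{theorem}

We use Chernoff's bounds in the following form. Let $\xi$ be a sum of
independent random variables with values in $[0,\beta]$. If
$\Ex\xi\le\mu$ and $0<\varepsilon\le 1$, then
$\Prob(\xi\ge(1+\varepsilon)\mu)\le\exp(-\varepsilon^2\mu/(3\beta))$.
If $\Ex\xi\ge\mu$, then $\Prob(\xi\le\mu/2)\le\exp(-\mu/(8\beta))$. We
also use the union bound
\begin{equation}\label{bin}
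\Prob(\Bin(n,p)\ge m)\le\binom nm p^m\le\Big(\frac{enp}{m}\Big)^m .
\end{equation}

\subsection{The setting}\label{setting}

Fix an absolute constant $c_0$ such that $t\ge 2$ and $k\ge t^{c_0t}$
imply
\begin{equation}\label{huge}
k^{1/(8t)}\ge 100\,t^2\ln k\qquad\mbox{and}\qquad k^{1/12}\ge 10^5\,t\,2^t .
\end{equation}
Such a constant exists: with $\theta=k^{1/(8t)}\ge t^{c_0/8}$, the
first inequality reads $\theta/\ln\theta\ge 800t^3$. We call $k$ {\bf
large} if $k\ge t^{c_0t}$, and we put
\[
d=\begin{cases}4t&\mbox{if $k$ is large,}\\
4t+\lceil\log k\rceil&\mbox{otherwise.}\end{cases}
\]
If $c$ is sufficiently large, then each hypothesis of Theorem
\ref{main} implies
\begin{equation}\label{slack}
k-s\ge 10^9d .
\end{equation}
Under (i) this holds because $d\le 4t+1+c_0t\log t$, under (ii)
because $\log k\le\log s+\log(k-s+1)$, and under (iii) because $d=4t$.
From now on we assume only (\ref{slack}). Put
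\[
D=10^8d,\qquad a=k/100,\qquad q=40000\,t .
\]
Then
\begin{equation}\label{params}
2q\le a,\qquad D\le k/10,\qquad D+2q\le k-s .
\end{equation}

Let $G$ be $k$-connected. An attached partition of a spanning subgraph
is also one of $G$, so we may assume that $G$ is minimally
$k$-connected. If $G$ has a $t$-connected subgraph on at most $k-s$
vertices, then its vertex set can serve as $V_2$. Hence, until the end
of Section 4, we assume that
\begin{quote}
$G$ is minimally $k$-connected and has no $t$-connected subgraph on at
most $2q$ vertices. In particular $K_{t,t}$ is not a subgraph of $G$.
\end{quote}

\subsection{Small sets are sparse}

\begin{lemma}\label{sparse}
If $Z\subseteq V(G)$ and $|Z|\le 50k$, then fewer than $q$ vertices of
$G$ have at least $a$ neighbours in $Z$.
\end{lemma}

\pf Suppose that $Q$ is a set of $q$ such vertices. Then $|Z|\ge a\ge
q$. For a uniformly random $q$-subset $Z'$ of $Z$, the expected number
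of adjacent pairs in $Q\times Z'$ is at least $q^2a/(50k)=q^2/5000$.
Each edge accounts for at most two pairs. So for some $Z'$ the set
$Q\cup Z'$ spans at least $q^2/10000=4tq$ edges on at most $2q$
vertices. By Theorem \ref{maderdense} it contains a $t$-connected
subgraph, a contradiction. \qed

\begin{lemma}\label{clean}
Let $U,Z$ be disjoint vertex sets with $|U|\ge q$ and $|Z|\le 50k$,
such that every vertex of $U$ has at least $b$ neighbours in $U\cup
Z$. Then by deleting fewer than $q$ vertices from $U$ we obtain a
non-empty set $U'$ with $\delta(G[U'])\ge b-2a$.
\end{lemma}

\pf Delete the vertices with at least $a$ neighbours in $Z$, and use
Lemma~\ref{sparse} and $q\le a$. \qed

\section{Light subgraphs}

We assign to each vertex $v$ a set $\Phi(v)$ of exactly $k$ of its
neighbours. If $v$ has degree $k$, then $\Phi(v)$ is its
neighbourhood. The other vertices induce a forest by Theorem
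\ref{maderforest}. Root each tree of this forest, and for a vertex $v$
of the forest let $\Phi(v)$ consist of $k$ neighbours in $G$ other
than its parent. We call the sets $\Phi(v)$, $v\in V(G)$, the {\bf
constraints}.

A set $A$ is {\bf light} if $|A\cap\Phi(v)|\le D$ for every $v\in
V(G)$. Subsets of light sets are light. If $A$ is light, then every
vertex of $G$, including those in $A$, has at least $k-D$ neighbours
outside $A$.

\begin{lemma}\label{light}
Let $X$ be a non-empty set with $\delta(G[X])\ge k/20$, and let $B$ be
a set of at most $50k$ vertices disjoint from $X$. Then there are
disjoint non-empty sets $R\subseteq X$ and $Q\subseteq V(G)-B$ such
that $|Q|\ge 4|R|$, every vertex of $Q$ has at least $d$ neighbours in
$R$, and $R\cup Q$ is light.
\end{lemma}

The proof takes up this section. We choose $R$ at random and then
choose $Q$ among the vertices that happen to have $d$ neighbours in
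$R$. Choosing a subgraph in two such rounds is a familiar way to find
small dense subgraphs; see \cite{JST} for that problem. The work here
lies in making the subgraph light, with no bound on the degrees of $G$
and with $D$ possibly much smaller than $\log k$.

Let $L$ be the set of vertices of degree $k$ in $G$ that are not in
$B$. We need three facts.
\begin{itemize}
\item[(L1)] Each vertex of $L$ lies in at most $k$ constraints.
\item[(L2)] Each vertex of $G$ lies in $\Phi(v)$ for at most $51k$
vertices $v\notin L$.
\item[(L3)] $|X\cap L|\ge|X|/50$.
\end{itemize}
Fact (L1) is clear, and so is (L2) for vertices of degree $k$. If $w$
has larger degree and $w\in\Phi(v)$ with $v\notin L$, then $v$ lies in
$B$ or is the parent of $w$. Finally $X-L$ induces a forest, so
$k|X|/40\le\|X\|\le|X|+k|X\cap L|$, which gives (L3).

\subsection{The random choice}

If $k$ is large, put
\[
\eta=k^{-1/(2d)},\qquad h=\lceil k/(40d)\rceil,\qquad p_0=\eta/h .
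\]
Otherwise put $\eta=1$ and $p_0=40d/k$. In both cases
\begin{equation}\label{eta}
p_0k\le 40d\eta\qquad\mbox{and}\qquad(\eta/2)^{2d}\le 1/k .
\end{equation}
For $0<p\le p_0$ define
\[
\tau(p)=\max_{\emptyset\ne U\subseteq X}\ \frac1{p|U|}\sum_{v\in L}
\Prob\big(\Bin(\deg_U(v),p)\ge d\big).
\]
This function is continuous, and it tends to $0$ as $p\to 0$ since
$d\ge 2$. We fix a probability $p$ and a set $U\subseteq X$ as
follows.
\begin{itemize}
\item {\bf Case 1:} $\tau(p_0)\ge k^3$. Choose $p\le p_0$ with
$\tau(p)=k^3$, and let $U$ attain the maximum defining $\tau(p)$.
\item {\bf Case 2:} $\tau(p_0)<k^3$ and $k$ is not large. Let $p=p_0$
and $U=X$.
\item {\bf Case 3:} $\tau(p_0)<k^3$ and $k$ is large. Let $p=p_0$ and
$U=X$.
\end{itemize}
Let $R_0$ contain each vertex of $U$ independently with probability
$p$.

We first thin out $R_0$. For $b\le k$ we have
\[
\Prob(\Bin(b,p)\ge d)\ge\binom bdp^d(1-p)^k\ge\binom bdp^de^{-80d}.
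\]
As $\tau(p)\le k^3$ in all three cases, every non-empty $U'\subseteq
X$ satisfies
\[
\sum_{w\in U'}\ \sum_{v\in L:\,w\in\Phi(v)}\binom{\deg_{U'}(v)-1}{d-1}p^{d-1}
=d\sum_{v\in L}\binom{\deg_{U'}(v)}{d}p^{d-1}\le dk^3e^{80d}|U'| .
\]
So for some $w\in U'$ the inner sum on the left is at most
$dk^3e^{80d}$. Starting with $U'=X$, place such a vertex last, remove
it and repeat. This gives an ordering of $X$. Let $b(v,w)$ be the
number of vertices of $\Phi(v)\cap X$ that precede $w$. Using (L2) and
$\binom k{d-1}p^{d-1}\le e^{pk}$ for the vertices $v\notin L$, we get
for every $w\in X$
\begin{equation}\label{order}
\sum_{v:\,w\in\Phi(v)}\binom{b(v,w)}{d-1}p^{d-1}\le
dk^3e^{80d}+51ke^{40d}\le k^5e^{80d}.
\end{equation}

We {\bf discard} a vertex $w\in R_0$ if some constraint containing $w$
contains at least $1002d$ vertices of $R_0$ that precede $w$. Let $R$
consist of the vertices of $R_0$ that are not discarded. Each
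constraint contains at most $1002d$ vertices of $R$.

\begin{lemma}\label{discard}
Let $I,I'$ be disjoint subsets of $U$ with $|I|=d$. Given that
$I\subseteq R_0$ and $I'\cap R_0=\emptyset$, we have $I\subseteq R$
with probability at least $3/4$.
\end{lemma}

\pf Let $w\in I$ and $m=1000d$. If $w$ is discarded, then some
constraint containing $w$ contains at least $(d-1)+m$ vertices of
$R_0-I$ preceding $w$. Under the conditioning, the vertices outside
$I$ lie in $R_0$ independently, each with probability at most $p$. By
(\ref{order}) and (\ref{eta}), the probability that $w$ is discarded
is at most
\[
\sum_{v:\,w\in\Phi(v)}\binom{b(v,w)}{d-1}p^{d-1}\binom km p^m
\le k^5e^{80d}\Big(\frac{40e\eta}{1000}\Big)^{m}
\le k^5e^{80d}\Big(\frac{\eta}{2e}\Big)^{m}\le k^{-495}.
\]
Now sum over the $d\le k$ vertices of $I$. \qed

\2

In each case we shall declare certain vertices of $L$ to be {\bf
candidates}, depending on $R_0$. Each candidate will have $d$
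specified neighbours in $R_0$, its {\bf witnesses}. The event that $v$
is a candidate with witness set $I$ will always be of the form
considered in Lemma \ref{discard}. We also {\bf mark} each vertex of
$L$ with a probability $\rho$, independently of everything else. Let
$Q_0$ be the set of marked candidates. We shall arrange that
\begin{itemize}
\item[(Q1)] $\Ex|Q_0|\ge 12p|U|$;
\item[(Q2)] if $\Phi$ is a constraint and $v\in\Phi$, then, given that
$v\in Q_0$, the probability that $\Phi$ contains at least $D/2$ other
vertices of $Q_0$ is at most $1/(4k)$.
\end{itemize}

These two properties imply Lemma \ref{light}. Indeed, let $Q_1$
consist of those $v\in Q_0$ whose witnesses all lie in $R$ and which
lie in no constraint together with $D/2$ other vertices of $Q_0$. By
Lemma \ref{discard}, (L1) and (Q2),
\[
\Ex|Q_1|\ge\tfrac12\Ex|Q_0|\ge 6p|U|>5\,\Ex|R_0| .
\]
So there is an outcome with $|Q_1|>5|R|$. In it $Q_1$ is non-empty,
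and hence so is $R$. Put $Q=Q_1-R$. Each constraint contains at most
$1002d+D/2\le D$ vertices of $R\cup Q$, so $R$ and $Q$ are as
required.

\subsection{Cases 1 and 2}

In these cases $v\in L$ is a candidate if it has at least $d$
neighbours in $R_0$. Its witnesses are the first $d$ of them in the
ordering of $X$.

In Case 1 take $\rho=k^{-2}$. Then $\Ex|Q_0|=\rho k^3p|U|=kp|U|$,
which gives (Q1). The probability in (Q2) is at most the probability
that $D/2$ vertices of $\Phi-v$ are marked. This is at most
$(k\rho)^{D/2}\le k^{-2}$.

In Case 2 take $\rho=1200p=48000d/k\le 1$. A vertex of $X\cap L$ has
at least $2d$ neighbours in $R_0$ in expectation, so by Chernoff's
bound it is a candidate with probability at least $1/2$. Together with
(L3) this gives (Q1). By (\ref{bin}) the probability in (Q2) is at
most $(2ek\rho/D)^{D/2}\le 2^{-D/2}$. This is at most $k^{-2}$ because
$d\ge\log k$.

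\subsection{Case 3}

Now $d=4t$ and $\eta^d=k^{-1/2}$. By (\ref{huge}) we have $1/\eta\ge
6d^2\ln k$, and in particular $\eta\le 1/d$. Marking alone no longer
gives (Q2). We must show that the candidates themselves do not
accumulate in a constraint, and for this we use the absence of
$K_{t,t}$.

Split $X$ uniformly at random into classes $U_1,\ldots,U_d$. A given
vertex of $X$ has at least $h$ neighbours in every class with
probability at least $1-de^{-k/(160d)}\ge 1/2$. By (L3) we can
therefore fix the classes and a set $L'\subseteq X\cap L$ with
$|L'|\ge|X|/100$, so that each $u\in L'$ has, for every $j\in[d]$, a
set $N_j(u)$ of exactly $h$ neighbours in $U_j$. All of these are
fixed before $R_0$ is chosen.

A vertex $u$ is a candidate if $u\in L'$ and $R_0$ meets $N_j(u)$ for
every $j\in[d]$. Its witnesses are the first vertices of the $d$ sets
$R_0\cap N_j(u)$. A vertex of $L'$ is a candidate with probability
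\[
\big(1-(1-p)^h\big)^d\ge(\eta-\eta^2/2)^d\ge\eta^d/2=1/(2\sqrt k).
\]
Take $\rho=2400p\sqrt k$, which is at most $1$ by (\ref{huge}) and
(\ref{eta}). Then (Q1) holds.

\2

To prove (Q2), fix a constraint $\Phi$ and a vertex $v\in\Phi\cap L'$.
All probabilities below are conditional on $v\in Q_0$. The sets
$R_j=R_0\cap U_j$, $j\in[d]$, are still independent, and $R_j$ is a
$p$-random subset of $U_j$ conditioned to meet $N_j(v)$.

Examine $N_j(v)$ in a uniformly random order, and let $u_j$ be the
first vertex found in $R_j$. Then $u_j$ is uniform in $N_j(v)$. Given
the order and $u_j$, the other vertices of $U_j$ lie in $R_j$
independently, each with probability $p$ or $0$. So we may assume that
$R_j\subseteq R_j'\cup\{u_j\}$, where $R_j'$ is an unconditioned
$p$-random subset of $U_j$, independent of $u_j$. As $p\le 1/h$, any
distinct $w,w'\in U_j$ satisfy
\begin{equation}\label{hit}
\Prob(w\in R_j)\le\frac 2h\le\frac{80d}k\qquad\mbox{and}\qquad
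\Prob(w,w'\in R_j)\le\Big(\frac{80d}k\Big)^2 .
\end{equation}

We reveal $R_1,\ldots,R_d$ in turn. Put $\Psi_0=\Phi\cap L'$ and
$n_0=k$, and for $j\in[d]$ put
\[
\Psi_j=\{u\in\Psi_{j-1}:N_j(u)\cap R_j\ne\emptyset\},\qquad
n_j=\max\{|\Psi_j|,\eta n_{j-1}\}.
\]
Then $\Psi_d$ is the set of candidates in $\Phi$, and $n_j\ge\sqrt k$
for all $j$. The {\bf weight} of a vertex $w\in U_j$ is
\[
g(w)=|\{u\in\Psi_{j-1}:w\in N_j(u)\}|\,/\,n_{j-1}\ \in[0,1].
\]
The weights in $U_j$ are determined by $R_1,\ldots,R_{j-1}$ and their
sum is at most $h$. Moreover
\begin{equation}\label{growth}
n_j\le n_{j-1}\max\Big\{\eta,\sum_{w\in R_j}g(w)\Big\}.
\end{equation}

We claim that for every $\alpha\ge\eta^2$
\begin{equation}\label{kst}
|\{w\in U_j:g(w)\ge\alpha\}|\le t\,(2/\alpha)^t .
\end{equation}
This is the double count of K\H{o}v\'ari, S\'os and Tur\'an
\cite{KST}. Write $n=n_{j-1}$. A vertex of weight at least $\alpha$
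has at least $\alpha n\ge\eta^2\sqrt k\ge 2t$ neighbours in
$\Psi_{j-1}$. It is therefore a common neighbour of at least $(\alpha
n/2)^t/t!$ of the $t$-subsets of $\Psi_{j-1}$. There are at most
$n^t/t!$ such subsets, and each has fewer than $t$ common neighbours.
This proves (\ref{kst}).

Call $w$ {\bf heavy} if $g(w)\ge\eta^2$. By (\ref{kst}) and
(\ref{huge}), each class has at most $t2^tk^{1/4}\le k^{1/3}$ heavy
vertices. We exclude two bad events.
\begin{itemize}
\item The first is that $R_0$ contains two heavy vertices, in the same
class or in different classes. By (\ref{hit}), applied as the classes
are revealed, this has probability at most
$(dk^{1/3}\cdot 80d/k)^2=6400d^4k^{-4/3}$.
\item The second is that for some $j$ the non-heavy vertices of $R_j$
have total weight more than $(1+2/d)\eta$. The vertex $u_j$
contributes at most $\eta^2\le\eta/d$ to this total. Given the earlier
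classes, the contribution of $R_j'$ is a sum of independent terms in
$[0,\eta^2]$ with expectation at most $ph=\eta$. By Chernoff's bound
the second event has probability at most
$d\exp(-1/(3d^2\eta))\le dk^{-2}$.
\end{itemize}

Let $\omega$ be the maximum of $\eta$ and the weights of the vertices
of $R_0$. If neither bad event occurs, then (\ref{growth}) gives
\[
|\Psi_d|\le n_d\le k(1+2/d)^d\eta^{d-1}(\eta+\omega)\le 15\,\omega\sqrt k/\eta .
\]
By (\ref{eta}) we then have $\rho|\Psi_d|\le 36000\,\omega pk/\eta\le
1.44\cdot10^6\,\omega d$. So by (\ref{bin}), given such a set $R_0$,
the probability that $D/2$ vertices of $\Psi_d-v$ are marked is at
most $(\omega/8)^{D/2}$.

It remains to average over $\omega$. The value $\omega=\eta$
contributes at most $\eta^{D/2}\le k^{-2}$. If $\omega>\eta$, then
$2^{-i-1}<\omega\le 2^{-i}$ for some integer $i\ge 0$, and
$2^{-i-1}>\eta/2\ge\eta^2$. By (\ref{hit}) and (\ref{kst}), a given
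$i$ occurs with probability at most $d\cdot t2^{(i+2)t}\cdot 80d/k$.
These values therefore contribute at most
\[
\frac{80d^2t}{k}\sum_{i\ge 0}2^{(i+2)t-(i+3)D/2}\le\frac1{8k}.
\]
Altogether the probability in (Q2) is at most
\[
6400d^4k^{-4/3}+(d+1)k^{-2}+\frac1{8k},
\]
which is at most $1/(4k)$ by (\ref{huge}). This completes the proof of
Lemma \ref{light}. \qed

\section{Proof of Theorem \ref{main}}

It suffices to find a light set $A$ such that $G[A]$ is $t$-connected
and $G-A$ is $s$-connected. The resulting partition is attached
because $k-D\ge s$. A light set may be very large and may separate
$G$, so $A$ has to be chosen with care.

\subsection{An end of the graph}

Let $F_0$ be an inclusion-minimal set with $|F_0|>k$ and $|N(F_0)|\le
20k$. Such a set exists because $V(G)$ satisfies both conditions.
Apply Lemma \ref{clean} to $F_0$ and $N(F_0)$, call the resulting set
$F$, and put $E=N(F_0)\cup(F_0-F)$. Then
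\[
N(F)\subseteq E,\qquad |E|\le 21k,\qquad \delta(G[F])\ge k-2a .
\]

\begin{lemma}\label{end}
Every separation of $G[F\cup E]$ of order at most $10k$ has a side
containing at most $k$ vertices of $F$.
\end{lemma}

\pf Let $(P,S,P')$ be the separation, named so that $|P\cap
N(F_0)|\le 10k$. Then $N(P\cap F_0)\subseteq S\cup(P\cap N(F_0))$ has
at most $20k$ vertices. By the minimality of $F_0$, either $|P\cap
F_0|\le k$, or $F_0\subseteq P$ and so $P'\cap F=\emptyset$. \qed

\2

The set $A$ will lie in $F$. To protect the rest of the graph, fix a
maximum matching $M$ in the bipartite graph formed by the edges
between $E$ and $F$. Let $W$ be the set of vertices of $F$ covered by
$M$, so $|W|\le 21k$. We shall keep $A$ disjoint from $W$.

\begin{lemma}\label{outside}
Let $A\subseteq F-W$ and let $P\subseteq V(G)-F$ with $|P|>21k$. Then
$|N(P)-A|\ge k$.
\end{lemma}

\pf By K\H{o}nig's theorem, the edges between $E$ and $F$ have a
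vertex cover $E^*\cup W^*$ with $E^*\subseteq E$ and $W^*\subseteq W$
that consists of exactly one end of each edge of $M$. The set
$P^*=P-E^*$ is non-empty. We map $N(P^*)$ into $N(P)-A$ as follows.
\begin{itemize}
\item A vertex of $N(P^*)$ outside $F\cup P$ is mapped to itself.
\item A vertex of $N(P^*)\cap F$ has a neighbour in $E-E^*$, so it
lies in $W^*$. It is mapped to itself.
\item A vertex of $N(P^*)\cap P$ lies in $E^*$. It is mapped to its
partner in $M$, which lies in $W-W^*$.
\end{itemize}
This map is injective, so it suffices to show that $|N(P^*)|\ge k$. If
$N(P^*)$ separates $P^*$ from another vertex, this holds because $G$
is $k$-connected. Otherwise $F\subseteq N(P^*)$. But $F$ has more than
$q$ vertices, each with at least $a$ neighbours in $F$, so $|F|>50k$
by Lemma \ref{sparse}. \qed

\subsection{Robust sets}

A non-empty set $Y\subseteq F$ is {\bf thick} if its vertices can be
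divided into {\bf strong} and {\bf weak} ones so that every strong
vertex has at least $a$ neighbours in $Y$, and the weak vertices can
be matched by edges of $G$ to distinct strong vertices. A non-empty
set $Y\subseteq F$ with $\delta(G[Y])\ge a$ is thick, and so is a
disjoint union of thick sets.

\begin{lemma}\label{gap}
Let $Y$ be thick. Then $|Y|>50k$, and each side of a separation of
$G[Y]$ of order at most $k$ has either at most $2k$ or more than $49k$
vertices.
\end{lemma}

\pf Let $(P,S,P')$ be a separation of $G[Y]$ with $|P\cup S|\le 50k$.
By Lemma~\ref{sparse}, $P$ has fewer than $q$ strong vertices. Its
weak vertices are matched to these or to vertices of $S$. Hence
$|P|<2q+|S|$, which proves the second statement. If $|Y|\le 50k$, the
same inequality for $(Y,\emptyset,\emptyset)$ gives $|Y|<2q\le a$.
This is impossible because $Y$ has a strong vertex. \qed

\2

A thick set $Y$ is {\bf robust} if every separation of $G[Y\cup E]$ of
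order at most $k$ has a side containing at most $2k$ vertices of $Y$.
By Lemma \ref{gap}, the definition does not change if $2k$ is replaced
by $49k$. In particular a robust set stays robust when we add a vertex
of $F$ that has at least $a$ neighbours in it.

Our supply of robust sets comes from the argument Mader used to prove
Theorem \ref{maderdense}.

\begin{lemma}\label{core}
Every non-empty set $U\subseteq F$ with $\|U\|\ge k|U|/20$ contains a
robust set $X$ with $\delta(G[X])\ge k/20$.
\end{lemma}

\pf Put $\gamma=k/20$. By Lemma \ref{sparse}, a non-empty set $Z$ of
at most $50k$ vertices has $2\|Z\|\le(q+a)|Z|<\gamma|Z|$. So
$|U|>50k$, and we can choose a minimal set $X\subseteq U$ with
$|X|\ge 2k$ and $\|X\|\ge\gamma(|X|-k)$. Then $2\|X\|\ge\gamma|X|$, so
$|X|>50k$. Minimality now gives $\delta(G[X])>\gamma$, and hence $X$
is thick.

Suppose that $(P,S,P')$ is a separation of $G[X]$ with $|S|\le k$ and
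$|P|,|P'|>2k$. By minimality,
\[
\|X\|\le\|P\cup S\|+\|P'\cup S\|<\gamma(|X|+|S|-2k)\le\gamma(|X|-k),
\]
a contradiction. So $X$ is robust. \qed

\2

The first half of the next proof adapts the way in which two disjoint
highly connected subgraphs are extended to a partition in
\cite{Thomassen83,Hajnal}.

\begin{lemma}\label{grow}
Let $Y_0,Y_1,Y_2$ be disjoint robust sets. Then there is a robust set
that contains $Y_0$ and one of $Y_1,Y_2$, and is disjoint from the
other.
\end{lemma}

\pf Choose disjoint robust sets $T_i\supseteq Y_i$, $i=0,1,2$, whose
union is as large as possible. We first show that they cover $F$.

Suppose that $Z_0=F-(T_0\cup T_1\cup T_2)$ is non-empty. By maximality
each vertex of $Z_0$ has fewer than $a$ neighbours in each $T_i$, so
$\delta(G[Z_0])\ge k-5a$. We construct non-empty sets $Z_0\supseteq
Z_1\supseteq Z_2\supseteq Z_3$ with $\delta(G[Z_i])\ge k-(5+2i)a$.

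Let $i\in\{0,1,2\}$ and suppose that $Z_i$ is given. The set $T_i\cup
Z_i$ is thick, and by maximality it is not robust. So $G[T_i\cup
Z_i\cup E]$ has a separation $(P_i,S_i,P_i')$ of order at most $k$ in
which each side has more than $49k$ vertices of $T_i\cup Z_i$. As
$T_i$ is robust, we may assume that $|P_i\cap T_i|\le 2k$. Then
$|P_i\cap Z_i|>47k$. Let $Z_{i+1}$ be obtained by applying Lemma
\ref{clean} to $P_i\cap Z_i$ and $S_i$.

Put $P=Z_3\cup(E\cap P_0\cap P_1\cap P_2)$, so that $P\subseteq P_i$
for each $i$. Let $S=N(P)\cap(F\cup E)$ and let $u\in S$.
\begin{itemize}
\item If $u\in T_i$, then $u\in S_i\cup(P_i\cap T_i)$.
\item If $u\in Z_i-Z_{i+1}$, then $u\in S_i$ or $u$ is one of the
fewer than $q$ vertices deleted from $P_i\cap Z_i$.
\item If $u\in E$, then $u\notin P_i$ for some $i$, and so $u\in S_i$.
\end{itemize}
Hence $|S|\le 3(3k+q)\le 10k$. In $G[F\cup E]$ the set $S$ separates
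$P$ from $T_0-S$, and both of these have more than $k$ vertices in
$F$. This contradicts Lemma \ref{end}. So $F=T_0\cup T_1\cup T_2$.

\2

It remains to show that $T_0\cup T_1$ or $T_0\cup T_2$ is robust.
Suppose not. Then for $i=1,2$ the graph $G[T_0\cup T_i\cup E]$ has a
separation, which we again denote by $(P_i,S_i,P_i')$, of order at
most $k$ and with more than $49k$ vertices of $T_0\cup T_i$ on each
side. As $T_0$ is robust, we may assume that $|P_i'\cap T_0|\le 2k$.
Then $|P_i'\cap T_i|>47k$, and as $T_i$ is robust we get $|P_i\cap
T_i|\le 2k$.

The set $P=P_1\cap P_2$ lies in $T_0\cup E$ and contains all but at
most $6k$ vertices of $T_0$. The set $S=N(P)\cap(F\cup E)$ lies in
$S_1\cup S_2\cup(P_1\cap T_1)\cup(P_2\cap T_2)$, so $|S|\le 6k$. In
$G[F\cup E]$ it separates $P$ from $T_1-S$, again contradicting Lemma
\ref{end}. \qed

\subsection{Units}

A {\bf unit} is a robust set $Y\subseteq F-W$ that contains a light
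set $A$ for which $G[A]$ is $t$-connected.

\begin{lemma}\label{units}
Let $U\subseteq F$ be non-empty with $\delta(G[U])\ge k/2$. Let
$B\supseteq E\cup W$ be a set of at most $50k$ vertices disjoint from
$U$. Then $(U\cup N(U))-B$ contains two disjoint units.
\end{lemma}

\pf Note that $(U\cup N(U))-B\subseteq F-W$. Since $4\lceil
k/10\rceil+3\le k/2$, Theorem~\ref{stiebitz} lets us split $U$ into
four sets that induce graphs of minimum degree at least $k/10$. By
Lemma \ref{core} they contain disjoint robust sets $X_1,\ldots,X_4$
with $\delta(G[X_i])\ge k/20$. Apply Lemma \ref{light} to $X_i$ and
$B$ to obtain $R_i\subseteq X_i$ and $Q_i\subseteq(U\cup N(U))-B$.

For each $i$ there is at most one $j\ne i$ such that $X_j$ contains
more than half of $Q_i$. This excludes at most four of the six pairs
$\{i,j\}$. So we may assume that
\[
|Q_1-X_2|\ge 2|R_1|,\qquad|Q_2-X_1|\ge 2|R_2|,\qquad|R_1|\le|R_2| .
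\]
We can then choose disjoint sets $Q_1'\subseteq Q_1-X_2$ and
$Q_2'\subseteq Q_2-X_1$ with $|Q_i'|=|R_i|$. For $i=1,2$ let $J_i$ be
a minimal non-empty subset of $Q_i'$ with $|N(J_i)\cap R_i|\le|J_i|$.
The sets $Y_1=X_1\cup J_1$ and $Y_2=X_2\cup J_2$ are disjoint. We show
that they are units.

The set $J_i\cup(N(J_i)\cap R_i)$ is light and spans at least
$d|J_i|\ge 4t|J_i|$ edges on at most $2|J_i|$ vertices. By Theorem
\ref{maderdense} it contains a set inducing a $t$-connected graph.

We have $|J_i|\ge d\ge 2$, and every non-empty proper subset of $J_i$
has more neighbours in $R_i$ than it has elements. So Hall's condition
holds for all subsets of $J_i$, including $J_i$ itself, and $J_i$ can
be matched into $R_i$. Hence $Y_i$ is thick, with $J_i-X_i$ as its set
of weak vertices. Finally, a separation of $G[Y_i\cup E]$ of order at
most $k$ has a side with at most $2k$ vertices of $X_i$. Because of
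the matching, this side has at most $3k$ vertices of $J_i-X_i$, and so
at most $5k\le 49k$ vertices of $Y_i$. Thus $Y_i$ is robust. \qed

\subsection{The partition}

Lemma \ref{clean}, applied to $F-W$ and $W$, gives a non-empty set
$U\subseteq F-W$ with $\delta(G[U])\ge k-4a$. So by Lemma \ref{units}
with $B=E\cup W$ there are two disjoint units. We can therefore choose
a robust set $T$ and a unit $Y$ disjoint from $T$, with $|T|$ as large
as possible. Let $A\subseteq Y$ be a light set such that $G[A]$ is
$t$-connected. We claim that $G-A$ is $s$-connected.

Suppose not. As $G-A$ contains $T$, it has more than $s$ vertices. So
it has a separation $(P,S,P')$ with $|S|<s$ and both sides non-empty.
The set $A$ is disjoint from $T\cup E$ and $T$ is robust, so we may
assume that $|P\cap T|\le 2k$. Put
\[
B=S\cup E\cup W\cup(P\cap T),\qquad P_0=(P\cap F)-B .
\]
Then $|B|\le 45k$. All neighbours of a vertex of $P\cap F$ lie in
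$P_0\cup B\cup A$. As $A$ is light,
\begin{equation}\label{inside}
\mbox{every vertex of $P\cap F$ has at least $k-D$ neighbours in $P_0\cup B$.}
\end{equation}

Suppose first that $|P_0|\ge q$. By (\ref{inside}) and Lemma
\ref{clean} there is a non-empty set $U\subseteq P_0$ with
$\delta(G[U])\ge k-D-2a\ge k/2$. Lemma \ref{units} gives two disjoint
units $Y_1,Y_2$ in $(U\cup N(U))-B\subseteq P_0\cup A$. Both are
disjoint from $T$. By Lemma~\ref{grow} there is a robust set that
properly contains $T$ and is disjoint from one of $Y_1,Y_2$. This
contradicts the choice of $T$.

Hence $|P_0|<q$ and $|P_0\cup B|\le 50k$. Now (\ref{inside}) and Lemma
\ref{sparse} give
\[
|P\cap F|<q .
\]
On the other hand $P$ is non-empty, and each of its vertices has at
least $k-D$ neighbours in $P\cup S$. By (\ref{params}) we have
$k-D\ge s+q$, so $|P|\ge q$. Since also $k-D\ge a$, Lemma \ref{sparse}
gives $|P\cup S|>50k$. Thus $|P-F|>48k$, and Lemma \ref{outside}
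applies to $P-F$. Since $N(P-F)-A\subseteq S\cup(P\cap F)$, we obtain
\[
k\le|N(P-F)-A|<s+q\le k .
\]
This contradiction shows that $G-A$ is $s$-connected. So $(V(G)-A,A)$
is an attached $(\kappa\ge s,\kappa\ge t)$-partition, and Theorem
\ref{main} is proved. \qed

\section{Non-separating subdivisions}

If $(V_1,V_2)$ is an attached $(\kappa\ge s,\kappa\ge t)$-partition,
then any configuration that is forced by connectivity $t$ can be found
in $G[V_2]$ and deleted from $G$. K\"uhn and Osthus \cite{KO} used
attached partitions in this way, and we follow them.

\2

\noindent{\bf Proof of Corollary \ref{subdiv}:} Bollob\'as and
Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} proved that
there is an integer $t=O(r^2)$ such that every graph of average degree
at least $t$ contains a subdivision of $K_r$. We may take $t\ge 2$.
Put $c_H=\lceil ct\log t\rceil$ and let $(V_1,V_2)$ be given by
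Theorem \ref{main}(i). Then $G[V_2]$ contains a subdivision $H'$ of
$H$. The graph $G-V(H')$ arises from the $s$-connected graph $G[V_1]$
by adding vertices that each have at least $s$ neighbours in $V_1$.
Hence it is $s$-connected. \qed

\2

When $s$ is large in terms of $r$, Theorem \ref{main}(iii) improves
the loss to $O(r^2)$, and for $H=K_r$ this order is best possible.
Indeed, a subdivision of $K_r$ in $K_{k,k}$ has at least $\lceil
r/2\rceil$ branch vertices in one class. It therefore uses at least
$\binom{\lceil r/2\rceil}{2}$ vertices of the other class, and its
deletion lowers the connectivity by at least this number.

\begin{thebibliography}{99}

\bibitem{BB} J. Bang-Jensen and S. Bessy. Degree-constrained
2-partitions of graphs. arXiv:1801.06216, 2018.

\bibitem{BT} B. Bollob\'as and A. Thomason. Proof of a conjecture of
Mader, Erd\H{o}s and Hajnal on topological complete subgraphs. {\em
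European J. Combin.}, 19:883--887, 1998.

\bibitem{Hajnal} P. Hajnal. Partition of graphs with condition on the
connectivity and minimum degree. {\em Combinatorica}, 3:95--99, 1983.

\bibitem{JST} O. Janzer, B. Sudakov and I. Tomon. Small subgraphs with
large average degree. {\em Combinatorica}, 44, 2024.

\bibitem{KS} J. Koml\'os and E. Szemer\'edi. Topological cliques in
graphs II. {\em Combin. Probab. Comput.}, 5:79--90, 1996.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a
problem of K. Zarankiewicz. {\em Colloq. Math.}, 3:50--57, 1954.

\bibitem{Krone} M. Krone. Sufficient minimum degree conditions for the
existence of highly connected or edge-connected subgraphs.
arXiv:2508.07997, 2025.

\bibitem{KO} D. K\"uhn and D. Osthus. Partitions of graphs with high
minimum degree or connectivity. {\em J. Combin. Theory Ser. B},
88:29--43, 2003.

\bibitem{LiuXu} M. Liu and B. Xu. On connected partition with degree
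constraints. {\em Discrete Math.}, 345, 2022.

\bibitem{MaderMin} W. Mader. Ecken vom Grad $n$ in minimalen $n$-fach
zusammenh\"angenden Graphen. {\em Arch. Math.}, 23:219--224, 1972.

\bibitem{MaderDense} W. Mader. Existenz $n$-fach zusammenh\"angender
Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte. {\em Abh.
Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

\bibitem{Stiebitz} M. Stiebitz. Decomposing graphs under degree
constraints. {\em J. Graph Theory}, 23:321--324, 1996.

\bibitem{Thomassen81} C. Thomassen. Nonseparating cycles in
$k$-connected graphs. {\em J. Graph Theory}, 5:351--354, 1981.

\bibitem{Thomassen83} C. Thomassen. Graph decomposition with
constraints on the connectivity and minimum degree. {\em J. Graph
Theory}, 7:165--167, 1983.

\bibitem{ZYG} J. Zhou, J. Yan and Y. Gao. A linear bound for a
connectivity partition in graphs. arXiv:2610.09365, 2026.

\end{thebibliography}
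\end{document}
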